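\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uz}{\underline{\zeta}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal potential estimates]{Optimal potential estimates for nonlocal drift-diffusion equations}
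\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the divergence free drifts for which solutions to nonlocal drift-diffusion equations of order $2s$ are bounded pointwise by the parabolic Riesz potential of the data. The condition is that smooth averages of the drift over parabolic cylinders of radius $r$ be of order $r^{1-2s}$. For $s>1/2$ it admits arbitrarily large distributions in space and time. Whenever the estimate holds, it improves to one with the fractional heat kernel as potential and with a tail that is merely integrable in time. In cylinders adapted to the flow, we prove this estimate for all $s\in(0,1)$ with a constant independent of the drift. We also obtain Lorentz regularity for critical BMO drifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we determine the exact range of validity of pointwise potential estimates for nonlocal diffusion in an incompressible flow. Let $d\ge2$, $s\in(0,1)$ and $N:=d+2s$. We study the equation
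\begin{equation}\label{eq:main}
\partial_tu+(b,\nabla u)+\cL_tu=\mu\quad\text{in }I\times\Omega\subset\R^{d+1},
\end{equation}
where $\mu$ is a finite signed measure and the drift $b$ is defined on $\R^{d+1}$ and always satisfies $\dive b=0$. The diffusion is given by
\[
\cL_tu(x)=\mathrm{P.V.}\int_{\R^d}(u(x)-u(y))K_t(x,y)\dd y,
\]
and we assume that, for some $\Lambda\ge1$,
\begin{itemize}
\item[(i)] $(t,x,y)\mapsto K_t(x,y)$ is measurable;
\item[(ii)] $K_t(x,y)=K_t(y,x)$;
\item[(iii)] $\Lambda^{-1}\le|x-y|^{N}K_t(x,y)\le\Lambda$.
\end{itemize}
The guiding example is the dissipative surface quasi-geostrophic (SQG) equation, whose critical case leads to $s=1/2$ and a drift in BMO, see \cite{CV10}.

For $z_0=(t_0,x_0)$ we write $I_r^\ominus(t_0)=(t_0-r^{2s},t_0)$ and $Q_r(z_0)=I^\ominus_r(t_0)\times B_r(x_0)$. Nguyen, Nowak, Sire and Weidner \cite[Theorem 1.2]{NNSW23} proved that for $s\ge1/2$, $b\in L^\infty$ and $q>1$, weak solutions satisfy
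\begin{equation}\label{eq:old}
\begin{split}
|u(z_0)|\le c\bigg[&\Big(\fint_{Q_R(z_0)}|u|^q\Big)^{1/q}+\Big(\fint_{I_R^\ominus(t_0)}\tail(u(t);x_0,R)^q\dd t\Big)^{1/q}\\
&+\int_0^R\frac{|\mu|(Q_\rho(z_0))}{\rho^d}\frac{\mathrm d\rho}{\rho}\bigg]
\end{split}
\end{equation}
for almost every $z_0$ with $Q_R(z_0)\subset I\times\Omega$ and, say, $R\le1$. Here
\[
\tail(v;x_0,R)=R^{2s}\int_{\R^d\setminus B_R(x_0)}|v(y)||y-x_0|^{-N}\dd y .
\]
This is a parabolic counterpart of the elliptic estimates in \cite{KM94,KMS15}. The same authors also treat BMO drifts, using slanted cylinders if $s=1/2$. Gradient potential estimates were later obtained in \cite{DKLN24} for parabolic equations without drift and in \cite{XZ26} for stationary equations with drift. For rougher divergence free drifts we mention the heat kernel upper bounds of Maekawa and Miura \cite{MM13} in critical Campanato spaces, the H\"older estimates of Delgadino and Smith \cite{DS18} in the critical spaces $L^q_t\mathrm{BMO}^{-\alpha}_x$, and the local boundedness and Harnack estimates at a fixed scale of Chen and Zhang \cite{CZ25} in supercritical Lebesgue spaces. These results give sufficient conditions on $b$. Our aim is a condition that is both necessary and sufficient for \eqref{eq:old}.

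\subsection*{Main results for critical drifts}
Let $D_r=(-r^{2s},r^{2s})\times B_r$ and
\[
\varphi^r_{z_0}(t,x)=r^{-N}\varphi\big(r^{-2s}(t-t_0),r^{-1}(x-x_0)\big).
\]

\begin{definition}[Drifts]
For a distribution $b$ on $\R^{d+1}$ and $R>0$ we set
\begin{equation}\label{eq:norm}
[b]_R=\sup r^{2s-1}|\langle b,\varphi_z^r\rangle|,
\end{equation}
where the supremum runs over $z\in\R^{d+1}$, $0<r\le R$ and $\varphi\in C_c^\infty(D_1)$ with $\|\varphi\|_{C^2}\le1$. We call $b$ \emph{regular} if it is a function with $\sup_{t,x}\int_{B_1(x)}|b(t,y)|\dd y<\infty$ and $\|b\|_*<\infty$. Here $\|b\|_*$ is the seminorm of $L^\infty(\R;\mathrm{BMO})$ if $s\ge1/2$, and that of $L^\infty(\R;\dot C^{1-2s})$ if $s<1/2$.
\end{definition}

Note that the absolute value in \eqref{eq:norm} is taken after averaging in space and time. For $s>1/2$, \eqref{eq:norm} is the norm of the parabolic H\"older--Besov space of order $1-2s$. For $s=1/2$ it is equivalent to $\|b\|_{L^\infty}$, and for $s<1/2$ it is finite only if $b=0$.

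\begin{definition}[Weak solutions]
Let $b$ be regular. A function $u\in L^2_\loc(I;H^s_\loc(\Omega))$ such that $(1+|x|)^{-N}u\in L^1_\loc(I;L^1(\R^d))$ is a weak solution to \eqref{eq:main} if
\[
-\iint u\,\partial_t\varphi-\langle bu,\nabla\varphi\rangle+\int_I\cE_t(u,\varphi)\dd t=\int\varphi\dd\mu\qquad\forall\varphi\in C_c^\infty(I\times\Omega),
\]
where $\cE_t(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))K_t(x,y)\dd y\dd x$. If $s>1/2$, we also admit drifts that are not regular but satisfy $[b]_R<\infty$ for some $R$. In this case we require in addition that $u\in H^{1/2}_\loc(I;L^2_\loc(\Omega))$, and $bu$ is the product defined in Lemma \ref{lem:product}.
\end{definition}

The weak solutions of \cite{NNSW23} are included in this definition. For distributional drifts, weak solutions exist by Lemma \ref{lem:existence}. Next, we introduce the quantities that replace the right-hand side of \eqref{eq:old}.

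\begin{definition}[Heat potentials]
A \emph{gauge} at $z_0$ is a continuous function $\delta:(-\infty,t_0)\times\R^d\to[0,\infty)$, $1$-Lipschitz in $x$, for which the sets
\[
Q_r^\delta=\{(t,x):t\in I_r^\ominus(t_0),\ \delta(t,x)<r\}
\]
are bounded. Writing $\tau=t_0-t$, we define
\[
\cA^R_\delta[u](z_0)=\int_{I_R^\ominus(t_0)}\int_{\R^d}\frac{|u|}{(R+\delta)^{N}}\dd x\dd t,\qquad
\cH^R_\delta[\mu](z_0)=\int_{Q_R^\delta}\frac{\tau}{(\tau^{1/2s}+\delta)^{N}}\dd|\mu| .
\]
The index $\delta$ is omitted when $\delta(t,x)=|x-x_0|$.
\end{definition}

\begin{theorem}[Potential estimate]\label{thm:PE}
Let $s\in[1/2,1)$, assume that $[b]_{R_0}<\infty$, and let $u$ be a weak solution to \eqref{eq:main}. Then for almost every $z_0\in I\times\Omega$ and every $R\le R_0$ with $Q_R(z_0)\subset I\times\Omega$,
\begin{equation}\label{eq:PE}
|u(z_0)|\le c\big(\cA^R[u](z_0)+\cH^R[\mu](z_0)\big),
\end{equation}
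where $c$ depends only on $d,s,\Lambda$ and an upper bound for $[b]_{R_0}$.
\end{theorem}

The term $\cA^R[u]$ is comparable to the sum of the first two terms in \eqref{eq:old} with $q=1$, and $\cH^{R/2}[\mu]$ is bounded by a multiple of the third. Hence \eqref{eq:PE} implies \eqref{eq:old} for all $q\ge1$. The endpoint $q=1$ is out of reach of the method of \cite{NNSW23}, which rests on a H\"older estimate that fails there. The kernel in $\cH^R$ is smaller than the Riesz kernel by the factor $\tau/(\tau^{1/2s}+|x-x_0|)^{2s}$. It cannot be lowered further, since it is comparable to the fundamental solution of $\partial_t+(-\Delta)^s$, see \cite{BG60}.

Our second result shows that the assumption on the drift is necessary.

\begin{theorem}[Necessity]\label{thm:nec}
Let $s\in(0,1)$, let $b$ be regular, and fix one kernel satisfying \textup{(i)--(iii)}. Suppose that there are $q\in[1,\infty)$ and $c,R_0>0$ such that \eqref{eq:old} holds for all $R\le R_0$ and all weak solutions to \eqref{eq:main}, with arbitrary $I$, $\Omega$ and $\mu$. Then
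\[
[b]_{R_0}\le C(d,s,\Lambda,q,c).
\]
\end{theorem}

Thus a family of regular drifts satisfies \eqref{eq:old} for $R\le R_0$ with a common constant if and only if $[b]_{R_0}$ is bounded on it. Regularity serves only to give a meaning to the equation and to its Cauchy problem, and it does not enter the bound. In particular, for $s=1/2$ the estimate \eqref{eq:old} fails for \emph{every} unbounded regular drift. For $s<1/2$ it fails for every nonzero one, while the case $b=0$ is contained in Theorem \ref{thm:flow} below.

\begin{remark}[Examples]
Let $s>1/2$. Then $[b]_R$ is finite for regular drifts. It is also controlled by the Morrey norm $\sup_{z,r}r^{2s-1}\fint_{Q_r(z)}|b|$, and by the norm of $L^q_t\dot B^{-\alpha}_{\infty,\infty}$ if $\alpha>0$ and $\alpha+2s/q=2s-1$. So Theorem \ref{thm:PE} covers all critical Lebesgue spaces and the spaces of \cite{DS18}. It also covers drifts that are not functions of time, such as $b=w'(t)$ with $w\in C^{1/2s}(\R;\R^d)$.
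\end{remark}

\subsection*{Main results for large and BMO drifts}
By Theorem \ref{thm:nec}, one can go beyond \eqref{eq:norm} only by changing the cylinders. We use two gauges. If $b$ is bounded and regular, we fix a bounded Borel representative, H\"older continuous in $x$ when $s<1/2$, and let
\begin{equation}\label{eq:control}
\delta_b(t,x)=\inf\Big\{\int_t^{t_0}|\dot\xi(t')-b(t',\xi(t'))|\dd t' :\ \xi(t)=x,\ \xi(t_0)=x_0\Big\},
\end{equation}
where $\xi$ is absolutely continuous. This is the least effort needed to steer a particle carried by the flow from $(t,x)$ to $z_0$.

If $b$ is merely regular, let $b^r$ be its standard mollification in $x$ at scale $r$, and define
\begin{equation}\label{eq:curve}
\dot X_r=b^r(t,X_r),\quad X_r(t_0)=x_0,\qquad Z(t)=X_{(t_0-t)^{1/2s}}(t).
\end{equation}

\begin{theorem}[Potential estimates along the flow]\label{thm:flow}
Let $b$ be regular and let $u$ be a weak solution to \eqref{eq:main}. In each of the following cases, for almost every $z_0\in I\times\Omega$ and every $R>0$ with $Q_R^\delta\subset I\times\Omega$, we have
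\begin{equation}\label{eq:PEflow}
|u(z_0)|\le c\big(\cA^R_\delta[u](z_0)+\cH^R_\delta[\mu](z_0)\big).
\end{equation}
\begin{itemize}
\item[(a)] $s\in(0,1)$, $b$ is bounded, $\delta=\delta_b$, and $c=c(d,s,\Lambda)$.
\item[(b)] $s\in(0,1/2]$, $\delta(t,x)=|x-Z(t)|$, and $c=c(d,s,\Lambda,\|b\|_*)$.
\end{itemize}
\end{theorem}

In (a) no norm of $b$ enters the constant. The estimate therefore holds with a universal constant for smooth, decaying solutions of the SQG equation with dissipation of any order. Supercritical information on $b$ affects only the shape of the cylinders. For instance, $\delta_b(t,x)\ge|x-x_0|-\int_t^{t_0}\sup|b(t',\cdot)|\dd t'$. Part (b) sharpens the slanted potential estimate in \cite[Theorem 1.4]{NNSW23} and extends it to $s<1/2$.

\subsection*{Fine space-time regularity}
For bounded drifts and $s\ge1/2$, the next result is \cite[Corollary 1.1]{NNSW23}. The case of BMO drifts with $s=1/2$ was left open there.

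\begin{corollary}[Lorentz regularity]\label{cor:Lorentz}
Let either $s\in(0,1)$ and $b$ be regular, or $s>1/2$ and $[b]_{R_0}<\infty$. Then every weak solution to \eqref{eq:main} has the following properties.
\begin{itemize}
\item If $\mu\in L^{p,\nu}(I\times\Omega)$ with $1<p<\frac N{2s}$ and $0<\nu\le\infty$, then $u\in L_\loc^{\frac{pN}{N-2sp},\nu}(I\times\Omega)$.
\item If $\mu\in L^{\frac N{2s},1}(I\times\Omega)$, then $u\in L^\infty_\loc(I\times\Omega)$.
\end{itemize}
\end{corollary}

Let us comment on the proofs. A drift with $[b]_R<\infty$ cannot be estimated at fixed times, so we build it into the cutoff function, in the spirit of Zvonkin's transformation \cite{Zvo74}. This is possible for large drifts because the norm \eqref{eq:norm}, although invariant under parabolic scaling, becomes small under a dilation of time alone. Given the cutoffs, we use neither H\"older estimates nor comparison solutions. Instead we run an iteration of Kilpel\"ainen--Mal\'y type \cite{KM94} with test functions as in \cite{BG89}. The tails are absorbed by levels that grow in time, an idea that goes back to Kassmann and Weidner \cite{KW23}. For the converse, we recover the averages of $b$ from the solution operator by the dyadic argument behind the sewing lemma, see \cite{FLP06}.

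\subsection*{Outline}
Section \ref{sec:cutoff} constructs the cutoff functions, and Section \ref{sec:energy} contains the energy estimates. Theorems \ref{thm:PE} and \ref{thm:flow} and Corollary \ref{cor:Lorentz} are proved in Section \ref{sec:potential}. Section \ref{sec:nec} is devoted to Theorem \ref{thm:nec}.

\section{Cutoff functions adapted to the drift}\label{sec:cutoff}

The purpose of this section is to reduce all our assumptions on $b$ to one property of the gauge. We fix $\gamma=(1+s)/2$ and $a=s\gamma$. Then $0<a<s<\gamma<1$ and $a\ge2s-\gamma$, so that
\begin{equation}\label{eq:varpi}
\varpi(x,y):=\min\{1,|x-y|^\gamma\}\le|x-y|^{2s-a}.
\end{equation}
We write $\|f\|_{W^{a,1}}=\|f\|_{L^1}+\iint|f(x)-f(y)||x-y|^{-d-a}\dd x\dd y$.

If $u$ solves \eqref{eq:main}, then $u(t_0+r^{2s}t,x_0+rx)$ solves an equation of the same type with the same $\Lambda$. In the new variables the drift is multiplied by $r^{2s-1}$, the mass of $\mu$ by $r^{-d}$, and a gauge by $r^{-1}$. We call this \emph{passing to scale $r$}. It turns $[b]_r$ into $[b]_1$, preserves $\|b\|_*$ if $s\le1/2$, and is compatible with \eqref{eq:control} and \eqref{eq:curve}.

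\begin{definition}\label{def:adm}
Let $\kappa\in(0,1/2)$ and $L\ge1$. A gauge $\delta$ is \emph{$(\kappa,L)$-admissible at scale $r$} if, after passing to scale $r$, there is a continuous function $\eta$ on $(-1,0)\times\R^d$ with the following properties.
\begin{itemize}
\item[(C1)] $\eta\ge1$ in $Q^\delta_\kappa$ and $\eta\le0$ outside $Q^\delta_{1/2}$.
\item[(C2)] $|\eta(t,x)-\eta(t,y)|\le L|x-y|^\gamma$ for $|x-y|\le1$. If $b$ is not regular, $\eta$ is also H\"older continuous in $t$ with exponent $\gamma/2s$, uniformly in $x$.
\item[(C3)] For all nonnegative $f\in C_c^\infty((-1,0)\times\R^d)$,
\[
\langle\partial_t\eta+\dive(b\eta),f\rangle\le L\int\|f(t)\|_{W^{a,1}}\dd t .
\]
\end{itemize}
\end{definition}

We also fix $\psi_0\in C_c^\infty(B_{1/4})$ with $0\le\psi_0\le2$ and $\psi_0=2$ in $B_{1/8}$.

\subsection{Distributional drifts}
In this subsection $s>1/2$ and $[b]_1<\infty$. Let $\Phi\in C_c^\infty(D_1)$ be even and nonnegative with integral one, and put $f_\rho=f*\Phi^\rho_0$. For a smooth function $g$ and $z=(t,x)$, let $\|g\|_{\rho,z}$ be the $C^2(D_1)$-norm of $(t',x')\mapsto g(t+\rho^{2s}t',x+\rho x')$. Writing $g=\int g\,\Phi_z^\rho\dd z$, we find
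\begin{equation}\label{eq:basic}
|\langle b,g\rangle|\le C[b]_1\,\rho^{1-2s}\int_{\R^{d+1}}\|g\|_{\rho,z}\dd z\qquad\text{for }g\in C_c^\infty,\ 0<\rho\le1 .
\end{equation}

The following lemma is a parabolic version of the classical product estimate in Besov spaces; compare \cite{Hai14}. We set $\omega_p(f,\rho)=\sup_{z\in D_\rho}\|f(\cdot+z)-f\|_{L^p}$.

\begin{lemma}[Products]\label{lem:product}
Let $p\in\{2,\infty\}$ and let $f\in L^p(\R^{d+1})$ satisfy $\omega_p(f,\rho)=O(\rho^s)$. Then $bf:=\lim_{\rho\to0}bf_\rho$ exists as a distribution and does not depend on the mollifier. For $r\le1$ and $\varphi\in C_c^\infty(D_1)$,
\begin{equation}\label{eq:product}
\big\|z\mapsto\langle bf-f(z)b,\varphi^r_z\rangle\big\|_{L^p}\le C[b]_1\|\varphi\|_{C^2}\sum_{n\ge0}(2^{-n}r)^{1-2s}\omega_p(f,3\cdot2^{-n}r).
\end{equation}
\end{lemma}

\begin{proof}
Let $o_\rho(z)=\fint_{z+D_{3\rho}}|f-f(z)|$, so that $\|o_\rho\|_{L^p}\le\omega_p(f,3\rho)$. For $\rho\le\rho'\le2\rho$ we have $\|f_{\rho'}-f(z')\|_{\rho,z'}\le Co_\rho(z')$. Hence, by \eqref{eq:norm} and \eqref{eq:basic}, for $\rho\le r$,
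\begin{align*}
|\langle b,(f_r-f(z))\varphi^r_z\rangle|&\le C[b]_1\|\varphi\|_{C^2}\,r^{1-2s}o_r(z),\\
|\langle b,(f_\rho-f_{\rho'})\varphi^r_z\rangle|&\le C[b]_1\|\varphi\|_{C^2}\,\rho^{1-2s}\fint_{z+D_{2r}}o_\rho .
\end{align*}
The second bound is $O(\rho^{1-s})$. It holds in the same way for the difference of two different mollifications at scale $\rho$. This proves the first claim. Summing over $\rho=2^{-n}r$ and taking $L^p$-norms gives \eqref{eq:product}.
\end{proof}

The product is local, so it is also defined when $f$ satisfies the hypothesis only locally. Since $\dive b=0$, we have
\begin{equation}\label{eq:div}
\langle\dive(bf),\varphi^r_z\rangle=-r^{-1}\langle bf-f(z)b,(\nabla\varphi)^r_z\rangle .
\end{equation}
The next observation is the reason why no smallness of $b$ is needed.

\begin{lemma}[Dilation of time]\label{lem:dilation}
Let $\eps\in(0,1)$, $\lambda=\pm\eps^{2s}$ and $\tilde b(t,x)=\lambda b(\lambda t,x)$. Then $[\tilde b]_1\le C(d,s)\,\eps\,[b]_1$.
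\end{lemma}

\begin{proof}
We have $|\langle\tilde b,\varphi_z^r\rangle|=|\langle b,g\rangle|$ with $g(t,x)=\varphi^r_z(t/\lambda,x)$. If $\|\varphi\|_{C^2}\le1$, the function $z'\mapsto\|g\|_{\eps r,z'}$ is bounded by $Cr^{-N}$ and vanishes outside a set of measure $C\eps^{2s}r^N$. By \eqref{eq:basic}, $|\langle b,g\rangle|\le C[b]_1(\eps r)^{1-2s}\eps^{2s}=C\eps[b]_1r^{1-2s}$.
\end{proof}

The following existence result is not used later. It shows that our notion of solution is appropriate, and it relies on Kaplan's use of the Hilbert transform \cite{Kap66}.

\begin{lemma}[Existence]\label{lem:existence}
If $\mu\in L^2(\R^{d+1})$ has compact support, then \eqref{eq:main} has a weak solution in $\R^{d+1}$.
\end{lemma}

\begin{proof}
Let $\mathbf H=L^2(\R;H^s)\cap H^{1/2}(\R;L^2)$. By Plancherel's theorem, the sequence $c_n(w)=2^{ns}\omega_2(w,3\cdot2^{-n})$ has $\ell^2$-norm at most $C\|w\|_{\mathbf H}$. For $F=\dive(bw)$, \eqref{eq:product} and \eqref{eq:div} give
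\[
\|F_{2^{-n}}\|_{L^2}\le C[b]_12^{ns}\sum_{j\ge n}2^{(n-j)(1-s)}c_j(w).
\]
Since $\langle F,v\rangle=\langle F_1,v_1\rangle+\sum_{n\ge0}\langle F_{2^{-n-1}}+F_{2^{-n}},v_{2^{-n-1}}-v_{2^{-n}}\rangle$, we obtain
\[
|\langle\dive(bw),v\rangle|\le C_*[b]_1\|w\|_{\mathbf H}\|v\|_{\mathbf H},\qquad C_*=C_*(d,s).
\]
By density, $\langle\dive(bw),w\rangle=0$. By Lemma \ref{lem:dilation} we may assume $C_*[b]_1\le1/2$, at the cost of changing $\Lambda$.

Let $Sw=\partial_tw+\dive(bw)+\cL_tw+w$, and let $T$ be the Hilbert transform in time, normalized by $\langle\partial_tw,Tw\rangle=\||\partial_t|^{1/2}w\|_{L^2}^2$. For small $\nu>0$,
\[
\langle Sw,w+\nu Tw\rangle\ge(c-C\nu)\|w\|^2_{L^2H^s}+\nu\||\partial_t|^{1/2}w\|^2_{L^2}-\tfrac\nu2\|w\|_{\mathbf H}^2\ge\tfrac\nu2\|w\|_{\mathbf H}^2 .
\]
By the Lax--Milgram lemma there is $w\in\mathbf H$ with $Sw=e^{-t}\mu$. Then $u=e^tw$ is a weak solution.
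\end{proof}

\subsection{Cutoff functions for standard cylinders}

\begin{proposition}\label{prop:straight}
Let $s\in[1/2,1)$ and $[b]_{R_0}<\infty$. The gauge $|x-x_0|$ is $(1/32,L)$-admissible at every scale $r\le R_0$, where $L$ depends only on $d,s$ and an upper bound for $[b]_{R_0}$.
\end{proposition}

\begin{proof}
We pass to scale $r$. If $s=1/2$, then $\|b\|_{L^\infty}\le C[b]_1$, and $\eta=\psi_0(x)+8t$ has the required properties.

Let $s>1/2$. Denote by $\mathcal C^\gamma$ the space of bounded functions on $\R^{d+1}$ that are $\gamma$-H\"older continuous for the distance $|(t,x)|=\max\{|t|^{1/2s},|x|\}$. Let $\tilde b$ be as in Lemma \ref{lem:dilation} with $\lambda=-\eps^{2s}$. We look for a small solution $h\in\mathcal C^\gamma$ of
\begin{equation}\label{eq:corrector}
\partial_th+(-\Delta)^sh+h=-\dive\big(\tilde b(\psi_0+h)\big)\quad\text{in }\R^{d+1}.
\end{equation}

The fundamental solution of the left-hand side is $G=\one_{\{t>0\}}e^{-t}p_t(x)$, where $p_t$ is the fractional heat kernel. Recall that $p_t(x)=t^{-d/2s}p_1(t^{-1/2s}x)$ and $|\nabla^kp_1(x)|\le C_k(1+|x|)^{-N-k}$. A dyadic partition of unity in $t$ therefore gives
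\[
G=\sum_{n\ge0}r_n^{2s}(G_n)_0^{r_n},\qquad r_n=2^{-n},
\]
where the derivatives of $G_n$ of any order $k\ge0$ are bounded by $C_ke^{-|t|/2}(1+|x|)^{-N}$, uniformly in $n$.

Let $f\in\mathcal C^\gamma$, $F=\dive(\tilde bf)$ and $H=[\tilde b]_1\|f\|_{\mathcal C^\gamma}$. By \eqref{eq:product} and \eqref{eq:div},
\[
|\langle F,\varphi_z^\rho\rangle|\le CH\|\varphi\|_{C^3}\,\rho^{\gamma-2s}\qquad\text{for }\rho\le1,\ \varphi\in C_c^\infty(D_1).
\]
Decomposing $G_n$ and its derivatives as in \eqref{eq:basic}, we see that $h_n=r_n^{2s}(G_n)^{r_n}_0*F$ satisfies
\[
\|h_n\|_{L^\infty}+r_n\|\nabla h_n\|_{L^\infty}+r_n^{2s}\|\partial_th_n\|_{L^\infty}\le CHr_n^\gamma .
\]
Thus $|h_n(z)-h_n(z')|\le CHr_n^\gamma\min\{1,|z-z'|/r_n\}$. Summing over $n$ and using Lemma \ref{lem:dilation}, we get
\[
\|G*\dive(\tilde bf)\|_{\mathcal C^\gamma}\le C\eps[b]_1\|f\|_{\mathcal C^\gamma}.
\]
If $\eps$ is small in terms of $d,s,[b]_1$, the map $h\mapsto-G*\dive(\tilde b(\psi_0+h))$ is a contraction of $\mathcal C^\gamma$. Its fixed point solves \eqref{eq:corrector} and satisfies $\|h\|_{\mathcal C^\gamma}\le1/4$.

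Set $\hat h(t,x)=h(t/\lambda,x)$ and $\eta=\psi_0+\hat h-\frac12+8t$. Then (C1) holds with $\kappa=1/32$, and (C2) is clear. By \eqref{eq:corrector},
\[
\partial_t\eta+\dive(b\eta)=8+\eps^{-2s}\big((-\Delta)^s\hat h+\hat h\big).
\]
Finally, \eqref{eq:varpi} gives
\[
|\langle(-\Delta)^s\hat h(t),f(t)\rangle|\le C\iint\frac{\varpi(x,y)|f(t,x)-f(t,y)|}{|x-y|^{N}}\dd x\dd y\le C\|f(t)\|_{W^{a,1}},
\]
which proves (C3).
\end{proof}

\subsection{The case of large and BMO drifts}
For regular $b$ we introduce the tubes
\[
T_\rho(z_0)=\{(t,x):t\in I^\ominus_\rho(t_0),\ |x-X_\rho(t)|<\rho\}.
\]
Following the averaged flow in this way goes back to \cite{CV10}.

\begin{proposition}\label{prop:flow}
In both cases of Theorem \ref{thm:flow}, $\delta$ is a gauge that is $(\kappa,L)$-admissible at every scale. The constants $\kappa,L$ depend only on $s$ in case \textup{(a)}, and only on $d,s,\|b\|_*$ in case \textup{(b)}. Moreover, $T_\rho(z_0)\subset Q^\delta_{C\rho}$ for $\rho\le1$, where $C$ may depend on $b$.
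\end{proposition}

\begin{proof}
(a) Let $H=\sup|b|$. Adding $(y-x)(1-(t'-t)/\eps)_+$ to a curve in \eqref{eq:control} raises its cost by at most $|x-y|+2H\eps$. Hence $\delta_b$ is $1$-Lipschitz in $x$. Prolonging a curve by a constant piece, or restricting it, shows that $\delta_b$ is $H$-Lipschitz in $t$. Also $\delta_b\ge|x-x_0|-H\tau$. So $\delta_b$ is a gauge.

For $e\in\mathbb Q^d$ and small $h>0$, concatenation of curves gives
\[
\delta_b(t,x)\le\int_0^h|e-b(t+t',x+t'e)|\dd t'+\delta_b(t+h,x+he).
\]
By Rademacher's theorem and Lebesgue's differentiation theorem on lines, $\partial_t\delta_b+(e,\nabla\delta_b)\ge-|e-b|$ almost everywhere. Letting $e\to b(t,x)$, we obtain
\[
\partial_t\delta_b+(b,\nabla\delta_b)\ge0\quad\text{a.e.}
\]
After passing to scale $r$, the function $\eta=2-8\delta_b+8t$ thus satisfies (C1)--(C3) with $L=8$, provided that $\kappa+\kappa^{2s}\le1/8$. The inclusion follows from $\delta_b(t,X_\rho(t))\le\rho^{2s}\sup|b-b^\rho|\le C\rho$ for $t\in I_\rho^\ominus(t_0)$.

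(b) The curve $Z$ is continuous. Since $b$ is regular, there is $C_b$ such that
\begin{equation}\label{eq:Zbound}
\|b^\rho\|_{L^\infty}\le C_b(1+|\log\rho|),\qquad|Z(t)-x_0|\le C_b\,\tau(1+|\log\tau|).
\end{equation}
So $\delta$ is a gauge. For $r/2\le\rho\le r$ we have
\[
|b^r(t,x)-b^\rho(t,y)|\le C\|b\|_*\big(r^{1-2s}+r^{-2s}|x-y|\big).
\]
By Gronwall's lemma, $|X_r(t)-X_\rho(t)|\le C\tau r^{1-2s}\le C\tau^{1/2}r^{1-s}$ for $\tau\le r^{2s}$. Summing over dyadic radii between $\tau^{1/2s}$ and $r$ yields
\begin{equation}\label{eq:XZ}
|X_r(t)-Z(t)|\le C_1\tau^{1/2}r^{1-s}\quad\text{for }\tau\le r^{2s},\qquad C_1=C_1(d,s,\|b\|_*).
\end{equation}
This proves the inclusion.

Now pass to scale $r$ and let $\eta=\psi_0(x-X_1(t))+Ht$. By \eqref{eq:XZ}, (C1) holds if we take first $H$ large and then $\kappa$ small in terms of $C_1$ and $s$. Property (C2) is clear, and
\[
\partial_t\eta+\dive(b\eta)=H+\big(b-b^1(t,X_1(t)),\nabla\psi_0(x-X_1(t))\big).
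\]
The last term is bounded in $L^\infty_tL^{d/a}_x$ by $C\|b\|_*$; for $s=1/2$ this is the John--Nirenberg inequality. Since $W^{a,1}\subset L^{d/(d-a)}$, (C3) follows.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Throughout this section $u$ is a weak solution, $z_0=0$, and $\delta$ is $(\kappa,L)$-admissible at scale $1$, with $Q_1^\delta\subset I\times\Omega$. We do not assume any bound on the measure of $Q_1^\delta$, which is essential for Theorem \ref{thm:flow}(a).

Let $\eta$ be as in Definition \ref{def:adm}. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We set
\[
\zeta=\chi(\eta),\qquad\sigma=\frac s{4d},\qquad\beta(\xi)=\int_0^{\xi_+}\big(1-(1+y)^{-\sigma}\big)\dd y,
\]
and $F(t_1)=|\mu|(Q_1^\delta\cap\{t<t_1\})$. Note that $0\le\beta'\le1$, that $\beta'$ is Lipschitz, and that $\beta(\xi)$ is comparable to $\min\{\xi_+,\xi_+^2\}$.

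We first justify testing the equation with $\beta'(u-l)\zeta^4$. We use the commutator argument of Constantin, E and Titi \cite{CET94}.

\begin{lemma}\label{lem:renorm}
Let $l$ be absolutely continuous on $[-1,0]$, and put
\[
U=u-l(t),\qquad g=\beta'(U)\zeta^4,\qquad f=4\beta(U)\zeta^3\chi'(\eta).
\]
Then for almost every $t_1\in(-1,0)$,
\begin{equation}\label{eq:renorm}
\begin{split}
\int(\beta(U)\zeta^4)(t_1)\dd x&+\int_{-1}^{t_1}\Big[\cE_t(U,g)+l'\int g\dd x\Big]\dd t\\
&\le L\int_{-1}^{t_1}\|f(t)\|_{W^{a,1}}\dd t+F(t_1).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\theta(t)\in[0,1]$ be smooth and vanish for $t\ge t_1$. By (C1), $\theta\zeta$ has compact support in $Q_1^\delta$. All norms below are taken on a small neighborhood of this support. We claim that there are even, nonnegative space-time mollifiers $w\mapsto w_\eps$ such that the commutators $\mathcal R_\eps(w)=(bw)_\eps-b_\eps w_\eps$ satisfy
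\begin{equation}\label{eq:comm}
\begin{split}
\|\mathcal R_\eps(u)\|_{L^2}+\|\mathcal R_\eps(\eta)\|_{L^2}&=O(\eps^{1-s}),\\
\|\nabla u_\eps\|_{L^2}+\|\nabla\eta_\eps\|_{L^\infty}&=o(\eps^{s-1}).
\end{split}
\end{equation}
The spatial scale will be $\eps$, so the second line follows from $u\in L^2H^s$ and $\gamma>s$. If $b$ is not regular, we use $\Phi_0^\eps$. Then the first line follows from Lemma \ref{lem:product}, because
\[
\mathcal R_\eps(w)(z)=\langle bw-w(z)b,\Phi_z^\eps\rangle+b_\eps(z)(w(z)-w_\eps(z)).
\]
If $b$ is regular, we first mollify only in $x$, with kernel $\phi_\eps$. The commutator is then
\[
\int\phi_\eps(x-y)\big(b(t,y)-b^\eps(t,x)\big)\big(w(t,y)-w(t,x)\big)\dd y .
\]
Since $\fint_{B_\eps(x)}|b(t,y)-b^\eps(t,x)|^2\dd y\le C\eps^{2-4s}$ for $\eps\le1$, its $L^2$-norm is $O(\eps^{1-s})$ by the Cauchy--Schwarz inequality. This bound survives a further mollification in time at a sufficiently small scale. The claim is proved.

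Let $U^\eps=u_\eps-l$, and define $g^\eps,f^\eps$ like $g,f$, with $U^\eps,\eta_\eps$ in place of $U,\eta$. With $\mathcal D=\partial_t+(b_\eps,\nabla)$ and $V=\partial_t\eta+\dive(b\eta)$ we have
\[
\mathcal DU^\eps=\mu_\eps-(\cL_tu)_\eps-l'-\dive\mathcal R_\eps(u),\qquad\mathcal D\eta_\eps=V_\eps-\dive\mathcal R_\eps(\eta).
\]
The integral of $\mathcal D\big(\theta\beta(U^\eps)\chi(\eta_\eps)^4\big)$ vanishes. Hence
\[
-\iint\theta'\beta(U^\eps)\chi(\eta_\eps)^4=\iint\theta g^\eps\,\mathcal DU^\eps+\iint\theta f^\eps\,\mathcal D\eta_\eps .
\]
By \eqref{eq:comm}, $\|\nabla g^\eps\|_{L^2}+\|\nabla f^\eps\|_{L^2}=o(\eps^{s-1})$, so both commutator terms tend to zero.

The functions $\theta f^\eps$ and $(\theta g^\eps)_\eps$ are supported in a fixed compact set, are bounded in $L^2H^s$, and converge in $L^2$ to $\theta f$ and $\theta g$. As $a<s$, it follows that $\theta f^\eps\to\theta f$ in $L^1W^{a,1}$. By (C3), the upper limit of the term containing $V_\eps$ is at most $L\int\theta\|f\|_{W^{a,1}}\dd t$. Since $0\le(\theta g^\eps)_\eps\le1$, we also have $\int\cE_t(u,(\theta g^\eps)_\eps)\dd t\to\int\theta\,\cE_t(U,g)\dd t$. Here we use weak convergence for the local part of the energy and dominated convergence for the rest. The upper limit of the term containing $\mu_\eps$ is at most $\int_{Q_1^\delta}\theta\dd|\mu|$. Letting $\theta\nearrow\one_{\{t<t_1\}}$ gives \eqref{eq:renorm}.
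\end{proof}

From now on constants depend only on $d,s,\Lambda,\kappa,L$. Let $C_0=2^N\Lambda$. We call an absolutely continuous function $l$ a \emph{level at scale $r$} if
\begin{equation}\label{eq:level}
l'(t)\ge C_0\int_{\{\delta(t,\cdot)\ge r\}}\frac{(u(t,x)-l(t))_+}{\delta(t,x)^N}\dd x\qquad\text{for a.e. }t\in I_r^\ominus(t_0).
\end{equation}
This notion is compatible with scaling.

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $l$ be a level at scale $1$, and let $k>0$ satisfy $k\ge\int_{Q^\delta_1}(u-l)_+$. Then for almost every $t_1\in(-1,0)$,
\begin{align}
\int_{\{x:(t_1,x)\in Q^\delta_\kappa\}}(u-l-2k)_+(t_1,x)\dd x&\le C(k+F(t_1)),\label{eq:slice}\\
\int_{Q^\delta_\kappa\cap\{t<t_1\}}(u-l-k)_+^{1+4\sigma}&\le Ck^{1+4\sigma}\big(1+F(t_1)/k\big)^2.\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
Dividing $u,l,\mu$ by $k$, we may assume $k=1$. Let $U=u-l-1$, $v=U_+$ and $P=Q_1^\delta\cap\{v>0\}\cap\{t<t_1\}$. By assumption,
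\begin{equation}\label{eq:mass}
\int_P(1+v)\le1 .
\end{equation}
We suppress the time variable and write $\uz=\min\{\zeta(x),\zeta(y)\}$ and $\bar v=\max\{v(x),v(y)\}$. Define
\begin{align*}
S&=\int_{-1}^{t_1}\iint\uz^4\,\frac{|v(x)-v(y)|^2}{(1+\bar v)^{1+\sigma}}\frac{\mathrm dx\dd y}{|x-y|^N}\dd t,\\
J&=\int_{-1}^{t_1}\iint_{|x-y|<1}\uz^3\,\frac{|v(x)-v(y)|}{|x-y|^{d+a}}\dd x\dd y\dd t,\\
E&=S+\esssup_{t<t_1}\int\beta(v)\zeta^4\dd x .
\end{align*}
Both $S$ and $J$ are finite, since $u\in L^2H^s$ locally.

\textbf{Step 1:} We prove that
\begin{equation}\label{eq:step1}
E+\int(\beta(v)\zeta^4)(t_1)\dd x\le C(1+J+F(t_1)).
\end{equation}
We apply Lemma \ref{lem:renorm} with $l+1$ in place of $l$, and split $\cE_t(U,g)$ according to the set $B(t)=\{\delta(t,\cdot)<1\}$.

If $g(x)>0$ and $y\notin B(t)$, then $U(x)>0$ and $|x-y|\ge\delta(t,y)-\frac12\ge\frac12\delta(t,y)$. So the pairs with a point outside $B(t)$ contribute at least
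\[
-C_0\int_{\R^d\setminus B(t)}v\,\delta^{-N}\dd y\int g\dd x\ge-l'\int g\dd x .
\]
This is compensated by the term containing $l'$ in \eqref{eq:renorm}.

Now let $x,y\in B(t)$. We use that $g=0$ where $U\le0$, that $0\le\beta'\le1$, and that $\beta''(\xi)=\sigma(1+\xi)^{-1-\sigma}$ for $\xi>0$. This gives
\begin{align*}
(U(x)-U(y))(g(x)-g(y))&\ge(v(x)-v(y))(g(x)-g(y))\\
&\ge\sigma\uz^4\frac{|v(x)-v(y)|^2}{(1+\bar v)^{1+\sigma}}-|v(x)-v(y)||\zeta^4(x)-\zeta^4(y)| .
\end{align*}
By (C2), $|\zeta^4(x)-\zeta^4(y)|\le C(\uz^3\varpi+\varpi^2)$. Moreover $\int\varpi^2|x-y|^{-N}\dd y\le C$, because $\gamma>s$. In view of \eqref{eq:varpi} and \eqref{eq:mass}, the integral of the last term against $K_t$ is therefore at most $C(J+1)$.

It remains to bound $f=\beta(v)h$, where $h=4\zeta^3\chi'(\eta)$. We have $0\le h\le C\zeta^3$ and $|h(x)-h(y)|\le C\varpi$. If $\zeta(y)\le\zeta(x)$, it follows that
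\[
|f(x)-f(y)|\le C\uz^3|v(x)-v(y)|+C\varpi\,v(x)\one_{\{\zeta(x)>0\}} .
\]
Hence $\int_{-1}^{t_1}\|f\|_{W^{a,1}}\dd t\le C(J+1)$. Using \eqref{eq:renorm} at $t_1$ and at almost all earlier times, we obtain \eqref{eq:step1}. In particular, $E<\infty$.

\textbf{Step 2:} We prove that
\begin{equation}\label{eq:step2}
\int_P\zeta^8(1+v)^{1+4\sigma}\le C(1+E)^2 .
\end{equation}
Let $W=(1+v)^{(1-\sigma)/2}-1$ and $w=\zeta^2W$. Then $W^2\le C\beta(v)$ and
\[
|W(x)-W(y)|^2\le(1+\bar v)^{-1-\sigma}|v(x)-v(y)|^2 .
\]
If $\zeta(y)\le\zeta(x)$, we also have
\[
|w(x)-w(y)|\le\uz^2|W(x)-W(y)|+C\varpi\,W(x)\one_{\{\zeta(x)>0\}} .
\]
Together with \eqref{eq:mass}, this shows that
\[
\esssup_{t<t_1}\|w\|_{L^2}^2+\int_{-1}^{t_1}[w]_{H^s}^2\dd t\le C(1+E).
\]
The Sobolev inequality $\int w^{2+4s/d}\dd x\le C[w]_{H^s}^2\|w\|_{L^2}^{4s/d}$ and $2s\le d$ now give $\int_Pw^{2+4s/d}\le C(1+E)^2$. Since $(1-\sigma)(1+2s/d)\ge1+4\sigma$ and $2+4s/d\le4$, we have $\zeta^8(1+v)^{1+4\sigma}\le C(1+w^{2+4s/d})$. As $|P|\le1$, \eqref{eq:step2} follows.

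\textbf{Step 3:} By the Cauchy--Schwarz inequality and $a<s$, followed by H\"older's inequality,
\begin{align*}
J&\le CS^{1/2}\Big(\int_P\zeta^2(1+v)^{1+\sigma}\Big)^{1/2}\\
&\le CS^{1/2}\Big(\int_P(1+v)\Big)^{3/8}\Big(\int_P\zeta^8(1+v)^{1+4\sigma}\Big)^{1/8}\le C(1+E)^{3/4}.
\end{align*}
So $J$ can be absorbed in \eqref{eq:step1}, and the left-hand side of \eqref{eq:step1} is at most $C(1+F(t_1))$. Since $\zeta=1$ in $Q^\delta_\kappa$ and $(v-1)_+\le C\beta(v)$, this proves \eqref{eq:slice}. Estimate \eqref{eq:gain} follows from \eqref{eq:step2}.
\end{proof}

\section{Proof of potential estimates}\label{sec:potential}

We now iterate Lemma \ref{lem:energy}. The factor $\tau$ in the heat potential is gained by treating a thin layer at the top of each cylinder separately. We use the notation
\[
A(l,r)=r^{-N}\int_{Q_r^\delta}(u-l)_+,\qquad m(r)=r^{-N}\int_{Q^\delta_r}\tau\dd|\mu| .
\]

\begin{lemma}[Excess decay]\label{lem:decay}
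Let $\delta$ be $(\kappa,L)$-admissible at scale $r$, let $Q^\delta_r\subset I\times\Omega$, and let $l$ be a level at scale $r$ with $k:=A(l,r)+m(r)<\infty$. Then
\[
A(l+Mk,\kappa r)\le\tfrac12A(l,r)+Cm(r),
\]
where $M$ and $C$ depend only on $d,s,\Lambda,\kappa,L$.
\end{lemma}

\begin{proof}
We may assume $z_0=0$, $r=1$ and $k>0$. Let $\eps\in(0,1)$ and $M\ge2$. By Fubini's theorem, $\int_{-1}^0F\dd t=m(1)$. Integrating \eqref{eq:slice} therefore gives
\[
\int_{Q^\delta_\kappa\cap\{t>-\eps\}}(u-l-Mk)_+\le C\eps k+Cm(1).
\]
Next, $F(t_1)\le2k/\eps$ for $t_1\le-\eps/2$. Using \eqref{eq:gain} with some $t_1\in(-\eps,-\eps/2)$, we get
\begin{align*}
\int_{Q^\delta_\kappa\cap\{t<-\eps\}}(u-l-Mk)_+&\le((M-1)k)^{-4\sigma}\int_{Q_\kappa^\delta\cap\{t<t_1\}}(u-l-k)_+^{1+4\sigma}\\
&\le C(M-1)^{-4\sigma}\eps^{-2}k .
\end{align*}
We conclude by choosing first $\eps$ small and then $M$ large.
\end{proof}

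\begin{proposition}\label{prop:abstract}
Let $\delta$ be $(\kappa,L)$-admissible at all scales $r\le R$. Assume that $Q^\delta_R\subset I\times\Omega$ and that $\cA^R_\delta[u](z_0)$ and $\cH_\delta^R[\mu](z_0)$ are finite. Then there is a number $\ell$ with
\[
0\le\ell\le c\big(\cA^R_\delta[u](z_0)+\cH^R_\delta[\mu](z_0)\big)\qquad\text{and}\qquad\lim_{r\to0}A(\ell,r)=0,
\]
where $c=c(d,s,\Lambda,\kappa,L)$.
\end{proposition}

\begin{proof}
Let $r_j=\kappa^jR$ and $m_j=m(r_j)$. We define nondecreasing functions $l_j$ on $[t_0-R^{2s},t_0]$, and the numbers $A_j=A(l_j,r_j)$, by
\begin{align*}
l_0(t_1)&=C_0\int_{t_0-R^{2s}}^{t_1}\int_{\{\delta(t,\cdot)\ge R\}}u_+\,\delta^{-N}\dd x\dd t,\\
l_{j+1}(t_1)&=l_j(t_1)+M(A_j+m_j)+C_0r_{j+1}^{-N}\int_{Q^\delta_{r_j}\cap\{t<t_1\}}(u-l_j)_+ .
\end{align*}
Clearly $l_0$ is a level at scale $r_0$. If $l_j$ is a level at scale $r_j$, then for almost every $t\in I^\ominus_{r_j}(t_0)$,
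\[
l_{j+1}'=l_j'+C_0r_{j+1}^{-N}\int_{\{\delta<r_j\}}(u-l_j)_+\dd x\ge C_0\int_{\{\delta\ge r_{j+1}\}}\frac{(u-l_j)_+}{\delta^N}\dd x .
\]
Since $l_{j+1}\ge l_j$, the function $l_{j+1}$ is a level at scale $r_{j+1}$.

Lemma \ref{lem:decay} now gives $A_{j+1}\le\frac12A_j+Cm_j$ for all $j$. Hence $\sum_jA_j\le2A_0+C\sum_jm_j$, and
\[
\ell:=\lim_{j\to\infty}l_j(t_0)\le l_0(t_0)+CA_0+C\sum_jm_j .
\]
We have $l_0(t_0)+A_0\le C\cA^R_\delta[u](z_0)$. Summing a geometric series, we also find
\[
\sum_jm_j=\int_{Q^\delta_R}\tau\sum_{j:\,r_j>\max\{\delta,\tau^{1/2s}\}}r_j^{-N}\dd|\mu|\le C\cH^R_\delta[\mu](z_0).
\]
Finally, $l_j\le\ell$, so $A(\ell,r)\le\kappa^{-N}A_j$ for $r_{j+1}<r\le r_j$. Since $A_j\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PE}]
Let $z_0$ be a Lebesgue point of $u$ with respect to the cylinders $Q_r(z_0)$. We may assume that the right-hand side of \eqref{eq:PE} is finite. By Proposition \ref{prop:straight} we can apply Proposition \ref{prop:abstract}, and $A(\ell,r)\to0$ implies $u(z_0)\le\ell$. The same argument applies to $-u$.
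\end{proof}

\subsection{The case of large and BMO drifts}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We need a substitute for Lebesgue's theorem. The field $b^\rho$ is bounded, Lipschitz in $x$ and divergence free, so the map $x_0\mapsto X_\rho(t)$ preserves Lebesgue measure. Therefore the operators
\[
\mathcal M_\rho w(z_0)=\fint_{T_\rho(z_0)}w
\]
are contractions of $L^1(\R^{d+1})$. By \eqref{eq:Zbound}, the tubes shrink to $z_0$ uniformly as $\rho\to0$. Hence $\mathcal M_\rho w\to w$ in $L^1$, first for $w\in C_c$ and then for all $w\in L^1$. After localizing $u$ and taking a diagonal sequence, we find $\rho_n\to0$ such that $\mathcal M_{\rho_n}u(z_0)\to u(z_0)$ for almost every $z_0\in I\times\Omega$.

At such a point, Propositions \ref{prop:flow} and \ref{prop:abstract} give
\[
u(z_0)-\ell\le\limsup_{n\to\infty}\mathcal M_{\rho_n}\big((u-\ell)_+\big)(z_0)\le C\lim_{r\to0}A(\ell,r)=0 .
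\]
The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lorentz}]
If $s\le1/2$, we use Theorem \ref{thm:flow}(b). If $s>1/2$, we use Theorem \ref{thm:PE} and put $Z\equiv x_0$. In view of \eqref{eq:Zbound}, on a compact subset of $I\times\Omega$ we can use one small radius $R$, and $\cA^R_\delta[u]$ is bounded there. It remains to study the integral operator with kernel
\[
\Gamma(t_0-t,x-Z(t)),\qquad\Gamma(\tau,y)=\one_{\{\tau>0\}}\,\tau(\tau^{1/2s}+|y|)^{-N}.
\]
For fixed $t<t_0$, the map $x_0\mapsto Z(t)$ is a flow map of a divergence free field, so it preserves measure. Thus the kernel is equimeasurable with $\Gamma\in L^{N/d,\infty}(\R^{d+1})$, both as a function of $(t,x)$ and as a function of $z_0$. Consequently the operator maps $L^1$ to $L^{N/d,\infty}$ and $L^{N/2s,1}$ to $L^\infty$. Real interpolation gives the remaining cases.
\end{proof}

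\section{Necessity of the condition on the drift}\label{sec:nec}

In this section we prove Theorem \ref{thm:nec}. Its hypothesis is invariant under translation and scaling. It therefore suffices to assume that \eqref{eq:old} holds for $R\le1$ and to prove
\begin{equation}\label{eq:goal}
|\langle b,\varphi\rangle|\le C\|\varphi\|_{C^2}\qquad\forall\varphi\in C_c^\infty(D_1).
\end{equation}
Here and below, constants depend only on $d,s,\Lambda,q,c$. Since $s<1$, we can fix $\vartheta\in(1/2,1)$ with $2s\vartheta<1$.

\subsection{The solution operator}
For $f\in L^1\cap L^\infty(\R^d)$ there is a unique solution $u(t)=P_{t_1,t}f$ of \eqref{eq:main} in $(t_1,\infty)\times\R^d$, with $\mu=0$ and $u(t_1)=f$, that is weakly continuous in $L^2$ and belongs to $L^2_\loc([t_1,\infty);H^s(\R^d))$. The operators $P_{t_1,t_2}$ preserve positivity and are contractions in $L^1$ and $L^\infty$.

Existence and the last two properties follow in the usual way: one replaces $b$ by $b^\eps$, adds $-\eps\Delta$, and passes to a weak limit. For any solution in this class, the bounds on $u$ in \eqref{eq:comm} hold on all of $\R^d$ for the mollification in $x$. Testing the mollified equation with the mollified solution thus gives
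\begin{equation}\label{eq:energyid}
\|u(t_2)\|_{L^2}^2+2\int_{t_1}^{t_2}\cE_t(u,u)\dd t=\|f\|_{L^2}^2 .
\end{equation}
This proves uniqueness, and hence $P_{t_1,t_3}=P_{t_2,t_3}P_{t_1,t_2}$. We extend the operators to $Y=\R+L^1\cap L^\infty$ by letting them fix constants. They remain contractions for the supremum norm.

In the next two lemmas $P=P_{t_1,t_1+h}$, with $t_1\in\R$ and $h>0$ arbitrary.

\begin{lemma}[Confinement]\label{lem:conf}
Let $\rho\le1$ and let $f\in Y$ satisfy $|f|\le1$ and $f=0$ in $B_\rho(x_0)$. Then $|Pf|\le C(h\rho^{-2s})^\vartheta$ almost everywhere in $B_{\rho/2}(x_0)$.
\end{lemma}

\begin{proof}
We may assume $t_1=0$, $x_0=0$ and $\lambda:=h\rho^{-2s}\le1$. Let $u(t)=P_{0,t}f$ for $t>0$ and $u(t)=0$ for $t\le0$. Then $u$ solves the homogeneous equation in $\R\times B_\rho$. Put $\rho_i=4^{-i}\rho$ and $M_i=\|u\|_{L^\infty((0,h)\times B_{\rho_i})}$.

The function $u\one_{B_{\rho_i}}$ solves \eqref{eq:main} in $(-1,h)\times B_{\rho_i/2}$ with the right-hand side
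\[
\mu_i(t,x)=\int_{\R^d\setminus B_{\rho_i}}u(t,y)K_t(x,y)\dd y,\qquad|\mu_i|\le C_i\rho^{-2s}\one_{\{t>0\}}.
\]
We apply \eqref{eq:old} to it with $R=\rho_{i+1}$ at the points of $(0,h)\times B_{\rho_{i+1}}$. The first two terms are at most $C_i\lambda^{1/q}M_i$, and the potential is at most
\[
C_i\rho^{-2s}\int_0^\rho\min\{h,r^{2s}\}\frac{\mathrm dr}r\le C_i\lambda^\vartheta .
\]
Thus $M_{i+1}\le C_i(\lambda^{1/q}M_i+\lambda^\vartheta)$. Since $M_0\le1$, we get $M_n\le C\lambda^\vartheta$ for $n=\lceil q\rceil$. By weak continuity, $|Pf|\le C\lambda^\vartheta$ in $B_{\rho_n}$. We conclude by applying this to the balls $B_{\rho/2}(x)$ with $x\in B_{\rho/2}$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $\psi$ be Lipschitz and supported in $B_2$, and let $f\in L^1\cap L^\infty$. Then
\[
\|P\psi-\psi\|_{L^\infty}\le Ch^\vartheta\|\nabla\psi\|_{L^\infty},\qquad|\langle Pf-f,\psi\rangle|\le Ch^\vartheta\|\nabla\psi\|_{L^\infty}\|f\|_{L^\infty}.
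\]
\end{lemma}

\begin{proof}
We normalize $\|\nabla\psi\|_{L^\infty}=\|f\|_{L^\infty}=1$. Let $g\in Y$ satisfy $|g(x)|\le\min\{1,|x-x_0|\}$. We split $g$ into its parts in $B_{2^{-n}}(x_0)$, in dyadic annuli, and outside $B_1(x_0)$. Lemma \ref{lem:conf} gives
\[
|Pg|\le2^{-n}+C\sum_{j=0}^n2^{-j}(h2^{2sj})^\vartheta\le2^{-n}+Ch^\vartheta\quad\text{in }B_{2^{-n-1}}(x_0),
\]
because $2s\vartheta<1$. So $|Pg|\le Ch^\vartheta$ in a neighborhood of $x_0$. We apply this to fixed multiples of $\psi-\psi(x_0)$ and $(\psi-\psi(x_0))f$, for every $x_0$. Since $\psi$ is continuous, we obtain
\begin{equation}\label{eq:commP}
|P\psi-\psi|+|P(\psi f)-\psi Pf|\le Ch^\vartheta\quad\text{a.e. in }\R^d.
\end{equation}
This contains the first claim.

The functional $\Pi(g)=\int_{\R^d}g-\int_{B_2}Pg$ is positive on $L^1\cap L^\infty$, because $P$ is a positive contraction of $L^1$. Using the first claim for $|\psi|$, we get
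\[
|\Pi(\psi f)|\le\Pi(|\psi|)=\int_{B_2}\big(|\psi|-P|\psi|\big)\le Ch^\vartheta .
\]
The second claim now follows from \eqref{eq:commP} and the identity
\[
\langle Pf-f,\psi\rangle=\int_{B_2}\big(\psi Pf-P(\psi f)\big)-\Pi(\psi f).\qedhere
\]
\end{proof}

\subsection{Recovering the drift}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\phi,\psi\in C_c^\infty(B_2)$ have gradients bounded by $1$, and set $\Xi(t_1,t_2)=\langle P_{t_1,t_2}\phi-\phi,\psi\rangle$. For $t_1<t_2<t_3$, the two estimates of Lemma \ref{lem:holder} give
\begin{equation}\label{eq:sewing}
\begin{split}
|\Xi(t_1,t_3)-\Xi(t_1,t_2)-\Xi(t_2,t_3)|&=|\langle(P_{t_2,t_3}-1)(P_{t_1,t_2}-1)\phi,\psi\rangle|\\
&\le C(t_3-t_1)^{2\vartheta}.
\end{split}
\end{equation}
Fix $t_*\in(-1,1)$. Divide $[t_*,1]$ into $2^n$ equal intervals $[t_i,t_{i+1}]$, and let $\Sigma_n(\phi,\psi)=\sum_i\Xi(t_i,t_{i+1})$. By \eqref{eq:sewing}, $|\Sigma_{n+1}-\Sigma_n|\le C2^{n(1-2\vartheta)}$. Since $2\vartheta>1$ and $|\Sigma_0|\le C$, we conclude that
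\begin{equation}\label{eq:sums}
|\Sigma_n(\phi,\psi)|\le C\qquad\text{for all }n.
\end{equation}

Let $u_n(t)=P_{t_i,t}\phi$ for $t\in[t_i,t_{i+1})$. The weak formulation on each interval yields
\begin{equation}\label{eq:weak}
\Sigma_n(\phi,\psi)=\int_{t_*}^1\int u_n\,(b,\nabla\psi)\dd x\dd t-\int_{t_*}^1\cE_t(u_n,\psi)\dd t .
\end{equation}
By \eqref{eq:energyid}, the inequality $\|\phi\|_{L^2}^2-\|P\phi\|_{L^2}^2\le2\langle\phi-P\phi,\phi\rangle$, and \eqref{eq:sums} with $\psi=\phi$,
\[
\int_{t_*}^1\cE_t(u_n,u_n)\dd t\le-\Sigma_n(\phi,\phi)\le C .
\]
So the last term in \eqref{eq:weak} is bounded by $C$. Moreover, $u_n\to\phi$ uniformly by Lemma \ref{lem:holder}. Letting $n\to\infty$, we obtain
\[
\Big|\int_{t_*}^1\int\phi\,(b,\nabla\psi)\dd x\dd t\Big|\le C.
\]
We now choose $\psi$ equal to a fixed multiple of a coordinate function in $B_1$. This gives
\[
\Big|\int_{t_*}^1\int b(t,x)\phi(x)\dd x\dd t\Big|\le C\|\nabla\phi\|_{L^\infty}\qquad\forall\phi\in C_c^\infty(B_1),\ t_*\in(-1,1).
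\]
Finally, for $\varphi\in C_c^\infty(D_1)$ we have
\[
\langle b,\varphi\rangle=\int_{-1}^1\Big(\int_{t_*}^1\int b(t,x)\,\partial_t\varphi(t_*,x)\dd x\dd t\Big)\dd t_* .
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\end{document}
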